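\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\brr}{\mathrm{br}_r}

\begin{document}
\title[Multi-excited random walks on trees: a short proof]{A short proof of the phase transition for multi-excited random walks on general trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mills and Nguyen recently showed that the branching-ruin number of a locally finite tree governs the recurrence and transience of a multi-excited random walk on it. We give a short and elementary proof of their theorem. We bound the edge-crossing counts of the walk from below, on the whole tree at once, by a branching process with emigration whose law given survival is exactly geometric. This one formula supplies the first moment bound for recurrence and the second moment bound for transience. A brief additional argument decides the critical case.
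\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An excited random walk chooses each step according to how often it has visited its present position. One imagines a pile of cookies at every vertex: each visit uses up a cookie, which biases the next step, and the walk is symmetric wherever the pile is empty. On a tree, cookies that push towards the root compete with the branching, which pushes away from it. Mills and Nguyen \cite{MN26} found the threshold in this competition for an arbitrary locally finite tree. In this paper we derive their result from one explicit distribution.

\subsection{The model and the main result}

Let $\Tcal=(V,E)$ be an infinite, locally finite tree with root $\rho$. We write $|v|$ for the level of $v$, that is, its distance from $\rho$, and $v^{-1}$ for its parent. The edge $e=\{v^{-1},v\}$ has level $|e|=|v|$. We write $v\le w$ if $v$ lies on the path from $\rho$ to $w$, and $w\wedge w'$ for the last common ancestor of $w$ and $w'$. A \textbf{ray} is an infinite self-avoiding path from $\rho$.

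Fix $M\ge1$ and $\alpha_1,\dots,\alpha_M\in[0,\infty)$. Put $\alpha_j=0$ for $j>M$, and
\[
\lambda_v^{(j)}=1+\alpha_j\deg(v)\qquad (v\ne\rho,\ j\ge1).
\]
The \textbf{multi-excited random walk} $\X=(X_n)_{n\ge0}$ starts at $\rho$, and it always leaves $\rho$ through a uniformly chosen edge. On its $j$-th visit to $v\ne\rho$, given the past, it moves to the parent and to each child with respective probabilities
\begin{equation}\label{eq:law}
\frac{\lambda_v^{(j)}}{\lambda_v^{(j)}+\deg(v)-1}
\qquad\text{and}\qquad
\frac{1}{\lambda_v^{(j)}+\deg(v)-1}.
\end{equation}
A trajectory is \textbf{recurrent} if it visits every vertex infinitely often, and \textbf{transient} if it visits every vertex finitely often.

Excited walks go back to Benjamini and Wilson \cite{BW03}, and the version with several cookies to Zerner \cite{Z05}; see \cite{KZ13} for a survey. Volkov \cite{V03} and Basdevant and Singh \cite{BS09} studied them on regular trees. On trees of polynomial growth, the threshold was found by Collevecchio, Huynh and Kious \cite{CHK19} for the digging walk, whose cookies force a step to the parent, and by Le and Nguyen \cite{LN26} for a single cookie. These two papers and \cite{MN26} rely on the ruin percolation of Collevecchio, Kious and Sidoravicius \cite{CKS20}, who also introduced the relevant measure of growth.

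A \textbf{cutset} is a minimal set of edges meeting every ray. With $\Pi$ the family of cutsets, the \textbf{branching-ruin number} is
\[
\brr(\Tcal)=\sup\Big\{\gamma>0:\ \inf_{\pi\in\Pi}\sum_{e\in\pi}|e|^{-\gamma}>0\Big\}\in[0,\infty],
\]
where $\sup\emptyset=0$. Throughout the paper,
\[
\beta_j=\frac{\alpha_j}{1+\alpha_j}\in[0,1),\qquad D=\sum_{j=1}^M\beta_j,\qquad p=D+1.
\]

\begin{theorem}[Mills and Nguyen {\cite[Theorem 1.1]{MN26}}]\label{thm:main}
The walk $\X$ is almost surely recurrent if $\brr(\Tcal)<D+1$, and almost surely transient if $\brr(\Tcal)>D+1$.
\end{theorem}

Beyond basic probability, our proof uses only the max-flow min-cut theorem.

\subsection{Outline of the paper and ideas of the proof}

In Section~\ref{sec:constr} we build $\X$ from stacks of instructions. The stacks define monotone maps $\Psi$ that turn the number of crossings of an edge into the number of crossings of the next edge. Transience is equivalent to survival under these maps, and the zero--one law follows at once. We then enclose $\Psi$ between two maps $\Psi^-$ and $\Psi^+$ whose laws do not depend on the degrees.

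In Section~\ref{sec:chains} we iterate $\Psi^\pm$ along a path. The key fact is Lemma~\ref{lem:geom}: the lower chain reaches level $n$ with probability of order $n^{-p}$, and is then exactly geometric with mean $n$. By monotonicity, this bounds the survival probability from every initial state, and the remaining estimates follow from that bound. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} by a union bound for the upper process and a second moment bound for the lower one. Section~\ref{sec:critical}, which is not needed for the theorem, treats the critical case.

Several ingredients come from earlier work. The branching structure of crossing counts is classical \cite{KKS75}; for excited walks see \cite{KZ08} on $\Z$ and \cite{BS09} on regular trees. Proposition~\ref{prop:survival} is a tree version of the arguments with arrow environments in \cite{HS12,ABO16}. Tail events give the zero--one law in \cite{CHK19,MN26} too, and the second moment method weighted by a flow is due to Lyons \cite{L89}. The maps $\Psi^-$ are those of a digging walk with a random number of cookies.

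From \cite{MN26} we borrow the splitting of a cookie into a forced step and a uniform step, the observation that the degrees matter only at small states, and the decomposition at returns to small states. Moreover, Lemma~\ref{lem:geom} is dual to the case $s=0$ of the generating function in \cite[Lemma 3.2]{MN26}. Our contribution is to read this identity as the law of a \emph{forward} chain, and to make the comparison on the whole tree, so that correlations need to be estimated only for that explicit chain. This removes the need for the extension processes, the inhomogeneous backward chains, the Lyapunov and Tauberian arguments and the moment recursion of \cite{MN26}. Those tools also give exact asymptotics for the ruin probabilities, which we do not recover.

\section{Construction from stacks}\label{sec:constr}

In this section we reduce the theorem to a survival problem for a family of monotone maps.

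\subsection{Stacks and crossing maps}

Independently for each vertex $v$, take an i.i.d.\ sequence $U_v$ of uniformly chosen neighbours of $v$. Discarding a null set at each vertex, we assume that every neighbour occurs infinitely often in $U_v$. For $v\ne\rho$, \emph{mark} each position $j\le M$ with probability $\beta_j$, independently of everything else, and let $I_v\le M$ be the number of marks.

The \textbf{stack} at $v$ is the sequence obtained by writing $v^{-1}$ in the marked positions and filling the other positions with the terms of $U_v$ in order. The stack at $\rho$ is $U_\rho$. Given the marks, the unmarked entries are independent and uniform. Hence the entries of all stacks are independent, and the $j$-th entry at $v\neq\rho$ is a given child with probability
\[
\frac{1-\beta_j}{\deg(v)}=\frac1{\lambda_v^{(j)}+\deg(v)-1}.
\]
By \eqref{eq:law}, we may therefore construct $\X$ by letting it move, on its $j$-th visit to $v$, to the $j$-th entry of the stack at $v$. If a vertex is visited infinitely often, then so are its neighbours. Thus every trajectory is either recurrent or transient.

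Let $u$ be a child of $v\ne\rho$. For $z\ge1$, define
\[
\Psi_u(z)=\text{the number of entries $u$ before the $z$-th entry $v^{-1}$ in the stack at $v$},
\]
and put $\Psi_u(0)=0$. The map $\Psi_u:\Z_+\to\Z_+$ is non-decreasing. For $\rho\ne v\le w$, let $v=v_0,v_1,\dots,v_m=w$ be the path from $v$ to $w$, and set
\[
\Psi_{v,w}=\Psi_{v_m}\circ\dots\circ\Psi_{v_1},
\]
which is the identity if $w=v$. We say that $(v,z)$ \textbf{survives} if $\Psi_{v,w}(z)>0$ for infinitely many $w\ge v$. By K\"onig's lemma, this holds if and only if $\Psi_{v,w}(z)>0$ for all $w\ge v$ on some ray through $v$.

\begin{proposition}\label{prop:survival}
Fix $k\ge1$. The walk is transient if and only if $(v,z)$ survives for some $v$ with $|v|=k$ and some $z\ge1$. Consequently, $\X$ is either almost surely transient or almost surely recurrent.
\end{proposition}

\begin{proof}
Suppose that $\X$ is recurrent. Given $v\neq\rho$ and $z\ge1$, stop the walk just after its $z$-th step from $v$ to $v^{-1}$. For $w\ge v$, let $N_w$ count the steps from $w^{-1}$ to $w$ made so far. The stopped walk begins and ends outside the subtree of $w$. It has therefore stepped $N_w$ times from $w$ to $w^{-1}$, and its last step from $w$, if any, was to $w^{-1}$. Hence $N_v=z$ and $N_u=\Psi_u(N_w)$ for each child $u$ of $w$. So $\Psi_{v,w}(z)=N_w$, which vanishes for all but finitely many $w$.

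Suppose that $\X$ is transient. Then there is a ray $(v_n)_{n\ge0}$ such that, for each $n$, the walk eventually stays in the subtree of $v_n$. For $n\ge1$, let $N_n\in[1,\infty)$ be the total number of steps from $v_{n-1}$ to $v_n$. There are only $N_n-1$ steps in the opposite direction, so every entry used at $v_n$ precedes the $N_n$-th entry $v_{n-1}$ of that stack. Hence $N_{n+1}\le\Psi_{v_{n+1}}(N_n)$. By monotonicity, $\Psi_{v_k,v_n}(N_k)\ge N_n\ge1$ for all $n\ge k$, and $(v_k,N_k)$ survives.

We have shown that, for every $k$, transience is determined by the stacks at levels at least $k$. Kolmogorov's zero--one law gives the last assertion.
\end{proof}

\subsection{Comparison with degree-free maps}

Again let $u$ be a child of $v\neq\rho$. Let $H_u(z)$ be the number of terms $u$ before the $z$-th term $v^{-1}$ in the sequence $U_v$, with $H_u(z)=0$ for $z\le0$. Fix an integer $b>M$, and define non-decreasing maps on $\Z_+$ by
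\[
\Psi_u^-(z)=H_u(z-I_v),\qquad \Psi_u^+(z)=\ind_{\{z\ge1\}}\,\Psi_u^-(\max\{z,b\}).
\]
The compositions $\Psi^\pm_{v,w}$ are defined as before.

\begin{lemma}\label{lem:sandwich}
We have $\Psi_u^-\le\Psi_u\le\Psi_u^+$, and hence $\Psi^-_{v,w}\le\Psi_{v,w}\le\Psi^+_{v,w}$. Along any path leading away from the root, the maps $\Psi_u^-$ are i.i.d., with a law that does not depend on the tree or the path. The same holds for the maps $\Psi^+_u$.
\end{lemma}

\begin{proof}
Among the first $z$ entries $v^{-1}$ of the stack at $v$, at least $z-I_v$ come from $U_v$. This gives $\Psi_u^-(z)\le\Psi_u(z)$. If $z>M$, the $z$-th such entry lies beyond all the marks, so it is exactly the $(z-I_v)$-th term $v^{-1}$ of $U_v$, and equality holds. Therefore, for $z\ge1$,
\[
\Psi_u(z)\le\Psi_u(\max\{z,b\})=\Psi_u^+(z).
\]
Finally, deleting from $U_v$ all terms other than $u$ and $v^{-1}$ leaves a sequence of fair coin tosses, whatever the degree of $v$. The maps along a path use the randomness of distinct vertices.
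\end{proof}

\section{Two Markov chains of forward steps}\label{sec:chains}

In this section the tree plays no role. We define Markov chains $(Z_n^-)_{n\ge1}$ and $(Z_n^+)_{n\ge1}$ by starting from $Z_1^-=1$ and $Z_1^+=b$ and applying i.i.d.\ copies of $\Psi_u^-$ and $\Psi_u^+$, respectively. Both are absorbed at $0$. Let $\phi_m(z)$ be the probability that the lower chain, started from $z$ instead, is positive after $m$ steps. It is non-decreasing in $z$, and $\phi_m(0)=0$.

Constants $c,C\in(0,\infty)$ depend only on $\alpha_1,\dots,\alpha_M$ and may change from line to line.

\subsection{The lower chain}

Set
\[
a_n=\frac1n\prod_{k=1}^{n-1}\prod_{j=1}^M\Big(1-\frac{\beta_j}{k}\Big).
\]
All factors are positive and $\log(1-\beta_j/k)=-\beta_j/k+O(k^{-2})$, so
\begin{equation}\label{eq:an}
cn^{-p}\le a_n\le Cn^{-p}\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:geom}
For all integers $n\ge1$ and $y\ge0$, with the convention $0^0=1$,
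\[
\P(Z_n^->y)=a_n\Big(1-\frac1n\Big)^y.
\]
\end{lemma}

\begin{proof}
This is clear for $n=1$. In a sequence of fair coin tosses with outcomes $u$ and $v^{-1}$, let $B$ count the outcomes $v^{-1}$ before the $(y+1)$-st outcome $u$. Then $H_u(z-I_v)>y$ if and only if $z>I_v+B$. The variable $B$ is a sum of $y+1$ independent geometric variables, and $\E[s^B]=(2-s)^{-y-1}$ for $s\in[0,1]$. Take $s=1-1/n$. By independence and the induction hypothesis,
\begin{align*}
\P(Z_{n+1}^->y)&=\P(Z_n^->I_v+B)=a_n\,\E[s^{I_v}]\,\E[s^B]\\
&=a_n\prod_{j=1}^M\Big(1-\frac{\beta_j}n\Big)\cdot\Big(\frac n{n+1}\Big)^{y+1}
=a_{n+1}\Big(1-\frac1{n+1}\Big)^y.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:phi}
For $z\ge1$, $m\ge0$ and $1\le k\le n$,
\begin{equation}\label{eq:phi}
\phi_m(z)\le C\Big(\frac z{z+m}\Big)^p
\end{equation}
and
\begin{equation}\label{eq:phi2}
\E\big[\phi_{n-k}(Z_k^-)^2\big]\le Ck^pn^{-2p}.
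\end{equation}
\end{lemma}

\begin{proof}
Apply the Markov property at time $z$. By monotonicity and Lemma~\ref{lem:geom},
\[
a_{z+m}=\E[\phi_m(Z_z^-)]\ge\P(Z_z^-\ge z)\,\phi_m(z)=a_z\Big(1-\frac1z\Big)^{z-1}\phi_m(z)\ge \mathrm e^{-1}a_z\,\phi_m(z).
\]
Together with \eqref{eq:an}, this is \eqref{eq:phi}.

Since $z/(z+n-k)\le(z+k)/n$, it follows that
\[
\E\big[\phi_{n-k}(Z_k^-)^2\big]\le Ca_k\Big(\frac kn\Big)^{2p}\,\E\Big[\Big(1+\frac{Z_k^-}k\Big)^{2p}\,\Big|\,Z_k^->0\Big].
\]
The last expectation is bounded uniformly in $k$, because Lemma~\ref{lem:geom} gives $\P(Z_k^->ik\mid Z_k^->0)\le \mathrm e^{-i}$ for integers $i\ge0$. Now \eqref{eq:an} yields \eqref{eq:phi2}.
\end{proof}

\subsection{The upper chain}

The upper chain moves like the lower one, except that it starts afresh from $b$ whenever it falls into $\{1,\dots,b\}$. Each fresh start carries a fixed risk of immediate absorption, so the exponent does not change.

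\begin{lemma}\label{lem:upper}
Let $r_n=\P(Z_n^+>0)$. There is a constant $C_b<\infty$ such that $r_n\le C_bn^{-p}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $\sigma=\inf\{i\ge2:Z_i^+\le b\}$ and $0\le m<n$. On $\{\sigma>m+1\}$ the chain follows the lower maps for its first $m$ steps and stays positive, so $\P(\sigma>m+1)\le\phi_m(b)$. Given $\sigma=i\le m+1$ and $Z_\sigma^+>0$, the probability that $Z_n^+>0$ is $r_{n-i+1}\le r_{n-m}$. Also,
\[
\P(\sigma<\infty,\ Z_\sigma^+>0)\le\P(Z_2^+>0)\le\P(H_u(b)>0)=1-2^{-b}.
\]
Hence
\[
r_n\le\phi_m(b)+(1-2^{-b})\,r_{n-m}.
\]
Choose $\varepsilon\in(0,1)$ with $\kappa:=(1-2^{-b})(1-\varepsilon)^{-p}<1$, and take $m=\lfloor\varepsilon n\rfloor$. Then $b+m\ge\varepsilon n$ and $n-m\ge(1-\varepsilon)n$, so \eqref{eq:phi} gives
\[
n^pr_n\le C(b/\varepsilon)^p+\kappa\,(n-m)^pr_{n-m}.
\]
Taking the maximum over $n\le N$, we get $\max_{n\le N}n^pr_n\le C(b/\varepsilon)^p/(1-\kappa)$ for every $N$.
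\end{proof}

\section{Survival on the tree}\label{sec:proof}

We now return to the tree. For $w\ne\rho$, let $v$ be its ancestor at level $1$, and put
\[
Z_w^-=\Psi^-_{v,w}(1),\qquad Z_w^+=\Psi^+_{v,w}(b).
\]
By Lemma~\ref{lem:sandwich}, $Z_w^\pm$ has the law of $Z_{|w|}^\pm$.

\subsection{A second moment bound}

A \textbf{unit flow} is a function $\theta:V\to[0,1]$ such that $\theta(\rho)=1$ and each $\theta(x)$ is the sum of $\theta$ over the children of $x$.

\begin{proposition}\label{prop:flow}
If some unit flow satisfies
\begin{equation}\label{eq:energy}
\sum_{x\ne\rho}|x|^D\theta(x)^2<\infty,
\end{equation}
then $\X$ is almost surely transient.
\end{proposition}

\begin{proof}
Let $w\ne w'$ be vertices at level $n$. Put $k=|w\wedge w'|+1$, and let $x\ne x'$ be their ancestors at level $k$. The maps $\Psi^-_{x,w}$ and $\Psi^-_{x',w'}$ use the disjoint subtrees of $x$ and $x'$, while $(Z^-_x,Z^-_{x'})$ uses only levels less than $k$. These three objects are therefore independent. By the Cauchy--Schwarz inequality and \eqref{eq:phi2},
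\[
\P(Z_w^->0,\ Z_{w'}^->0)=\E\big[\phi_{n-k}(Z_x^-)\,\phi_{n-k}(Z_{x'}^-)\big]\le C\,(|w\wedge w'|+1)^p\,n^{-2p}.
\]
By \eqref{eq:an}, the final bound holds for $w=w'$ as well.

Let $W_n=\sum_{|w|=n}\theta(w)\ind_{\{Z_w^->0\}}$, so that $\E[W_n]=a_n\ge cn^{-p}$. We expand $(|w\wedge w'|+1)^p$ as a telescoping sum over the common ancestors of $w$ and $w'$, and obtain
\begin{align*}
\frac{\E[W_n^2]}{\E[W_n]^2}&\le C\sum_{|w|=|w'|=n}\theta(w)\theta(w')\,(|w\wedge w'|+1)^p\\
&=C\sum_{|x|\le n}\big((|x|+1)^p-|x|^p\big)\,\theta(x)^2.
\end{align*}
By \eqref{eq:energy}, this is bounded in $n$. Thus $\P(W_n>0)\ge\E[W_n]^2/\E[W_n^2]$ is bounded away from $0$. So, with positive probability, $W_n>0$ for infinitely many $n$. On that event, Lemma~\ref{lem:sandwich} shows that $(v,1)$ survives for one of the finitely many $v$ at level $1$. Proposition~\ref{prop:survival} completes the proof.
\end{proof}

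\subsection{Proof of Theorem~\ref{thm:main}}

\textbf{Case 1: $\brr(\Tcal)<p$.} Fix $b>M$. Suppose that $(v,z)$ survives for some $|v|=1$ and $z\le b$. By Lemma~\ref{lem:sandwich}, $Z^+$ is then positive along a ray, and this ray meets every cutset. By a union bound and Lemma~\ref{lem:upper}, the probability of this event is at most
\[
\inf_{\pi\in\Pi}\sum_{e\in\pi}r_{|e|}\le C_b\inf_{\pi\in\Pi}\sum_{e\in\pi}|e|^{-p}=0.
\]
Since $b$ is arbitrary, Proposition~\ref{prop:survival} shows that $\X$ is almost surely recurrent.

\smallskip
\textbf{Case 2: $\brr(\Tcal)>p$.} Choose $\gamma>p$ with $\inf_{\pi\in\Pi}\sum_{e\in\pi}|e|^{-\gamma}>0$. The max-flow min-cut theorem \cite[Theorem 3.1]{LP16} states that, for non-negative edge capacities on a locally finite tree, the maximal strength of a flow from $\rho$ to infinity within these capacities is the infimum of the total capacities of the cutsets. Apply it with capacities $|e|^{-\gamma}$ and normalise. We obtain a unit flow with $\theta(x)\le K|x|^{-\gamma}$ for all $x\ne\rho$ and some $K<\infty$. As $\theta$ sums to $1$ on each level,
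\[
\sum_{x\ne\rho}|x|^D\theta(x)^2\le K\sum_{k\ge1}k^{D-\gamma}<\infty.
\]
By Proposition~\ref{prop:flow}, $\X$ is almost surely transient. \qed

\section{Complement: the critical case}\label{sec:critical}

The proof of Theorem~\ref{thm:main} is complete. With one more classical result, the same comparison gives a criterion that also applies when $\brr(\Tcal)=D+1$.

We use the following part of a theorem of Lyons \cite{L92}. Consider independent bond percolation on $\Tcal$ in which each $x$ is connected to $\rho$ with probability $q_{|x|}>0$, where $q_n\to0$. If the cluster of $\rho$ is infinite with positive probability, then some probability measure $\mu$ on the rays satisfies
\begin{equation}\label{eq:lyons}
\iint\frac{\mathrm d\mu(\xi)\,\mathrm d\mu(\eta)}{q_{|\xi\wedge\eta|}}<\infty.
\end{equation}
Here $|\xi\wedge\eta|$ is the number of edges common to the two rays, and $q_\infty=0$.

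\begin{proposition}
The walk $\X$ is almost surely transient if some unit flow satisfies \eqref{eq:energy}, and almost surely recurrent otherwise.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:survival} and~\ref{prop:flow}, it suffices to find such a flow when $(v,b)$ survives with positive probability for some $|v|=1$ and $b>M$. Note that $r_n\ge a_n>0$, and put $r_0=1$.

Fix $n$. For $1\le|x|\le n$, let $A_x$ be the event that $Z_w^+>0$ for some $w\ge x$ at level $n$, and let $s_x=\P(A_x\mid Z_x^+>0)$. Thus $s_x=1$ at level $n$. For $|x|<n$, realise $U_x$ as the order of arrivals of independent rate-one Poisson processes, one for each neighbour of $x$. Condition on $Z_x^+>0$, and let $\tau$ be the time of arrival number $\max\{Z_x^+,b\}-I_x$ in the process of $x^{-1}$. Given $\tau$, the variables $Z_u^+$ at the children $u$ of $x$ are independent and Poisson with mean $\tau$. So the events $A_u$ are conditionally independent, and their conditional probabilities are non-decreasing in $\tau$. Chebyshev's inequality for monotone functions of $\tau$ gives
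\[
1-s_x\ge\prod_{u:\,u^{-1}=x}\big(1-\P(A_u\mid Z_x^+>0)\big)=\prod_{u:\,u^{-1}=x}\Big(1-\frac{r_{|u|}}{r_{|x|}}\,s_u\Big).
\]

Now retain each edge $e$ independently with probability $r_{|e|}/r_{|e|-1}$. The probabilities that $x$ is connected to level $n$ within its subtree satisfy the same recursion with equality. By backward induction they are at least $s_x$. Since $s_v\ge\P((v,b)\text{ survives})$ for every $n$, the cluster of $\rho$ is infinite with positive probability.

Hence \eqref{eq:lyons} holds for some $\mu$, with $q_n=r_n\le C_bn^{-p}$. Let $\theta(x)$ be the $\mu$-measure of the rays through $x$. This is a unit flow, and
\[
\sum_{x\ne\rho}|x|^D\theta(x)^2=\iint\sum_{k=1}^{|\xi\wedge\eta|}k^D\,\mathrm d\mu(\xi)\,\mathrm d\mu(\eta)\le\iint|\xi\wedge\eta|^p\,\mathrm d\mu(\xi)\,\mathrm d\mu(\eta)<\infty.\qedhere
\]
\end{proof}

\end{document}
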